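\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Adiabatic Particle Production with Decaying $\Lambda$:\\
the Possible Expansion Histories of an Anisotropic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Kantowski-Sachs universe with isotropic pressure and arbitrary laws of particle production and vacuum decay. An increasing function $\ell(t)$ is the mean scale factor of an ever expanding closed model with non-negative energy density if and only if $\int^\infty t\,\ell^{-2}dt$ converges. Each such history has one critical curvature, separating isotropization from a singularity, and we bound it with optimal constants. All histories of this kind that start from radiation and obey two statefinder inequalities, including the exact $\Lambda$CDM history, are realized by isotropizing models with adiabatic particle production and a positive decreasing $\Lambda$.
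\end{abstract}

\maketitle

The cosmological constant returned to cosmology when distant supernovae showed that the expansion is accelerating [1]. Its small size has encouraged models in which it decays into particles. Such production can be treated as an adiabatic process with an effective pressure [2], and in isotropic space a decaying $\Lambda$ can describe a complete cosmic history [3].

The Kantowski-Sachs (KS) universe is harder, because its positive spatial curvature puts it outside Wald's no-hair theorem [4]. With ordinary matter and no $\Lambda$ it recollapses [5]. For a constant $\Lambda$ and a linear equation of state, or for an exponential scalar potential, an anisotropic saddle lies between recollapse and isotropic inflation [6]. A running $\Lambda$ with radiation has been studied numerically [7], and dust with constant $\Lambda$ to first order in the curvature [8]. The general perfect fluid solution is known locally in terms of a free function, and its thermodynamics has been examined [9].

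Bhanja, Chakraborty and Debnath [10] combined adiabatic production and a decaying $\Lambda$ in the KS geometry. They prescribed one scale factor and found a metric whose statefinder parameters run from radiation to the $\Lambda$CDM point.

In this work we replace that example by a classification. We determine all the histories that an ever expanding closed model can follow (Result 1), the curvatures for which it isotropizes (Result 2), and its final states (Result 3). These results need no equation of state and no small parameter. We then construct the matter sources (Result 4). The metric of [10] turns out to be the one ever expanding member of its family that does not isotropize.

We set $8\pi G=1$ and use the thermodynamics of [10]. Let $n$ be the number density, $\Psi=n\Gamma$ the particle source, $3H$ the expansion scalar and $\Pi$ the dissipative pressure. Let $p=\epsilon\rho$ with $0<\epsilon<1$, and put $\gamma=1+\epsilon$. Particle balance and constant entropy per particle give
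\begin{equation}
\dot n=n(\Gamma-3H),\qquad \dot\rho=\gamma\rho(\Gamma-3H). \label{adi}
\end{equation}
If the vacuum supplies a fixed fraction $-\omega$ of the energy of the new particles, energy conservation gives
\begin{equation}
\dot\Lambda=\omega\gamma\rho\Gamma,\qquad \Pi=-(1+\omega)\frac{\gamma\rho\Gamma}{3H},\qquad -1\le\omega<0. \label{vac}
\end{equation}
The geometry responds only to the totals $E=\rho+\Lambda$ and $P=p+\Pi-\Lambda$. Results 1--3 hold for arbitrary $E(t)$ and $P(t)$.

The line element is
$$
ds^2=-dt^2+a^2(t)\,d\chi^2+b^2(t)\,d\Omega_k^2 ,
$$
where $d\Omega_k^2$ has constant Gauss curvature $k$. The model is called closed if $k>0$. The field equations are
\begin{equation}
\frac{\dot b^2+k}{b^2}+2\frac{\dot a\dot b}{ab}=E,\qquad
2\frac{\ddot b}{b}+\frac{\dot b^2+k}{b^2}=-P=\frac{\ddot a}{a}+\frac{\ddot b}{b}+\frac{\dot a\dot b}{ab}.
\end{equation}
Put $H_a=\dot a/a$, $H_b=\dot b/b$, $S=H_a-H_b$, $\ell=(ab^2)^{1/3}$ and $H=\dot\ell/\ell$. The equations become
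\begin{equation}
\dot S+3HS=\frac{k}{b^2}, \label{shear}
\end{equation}
\begin{equation}
E=3H^2-\frac{S^2}{3}+\frac{k}{b^2},\qquad
h\equiv E+P=-2\dot H+\frac23\left(\frac{k}{b^2}-S^2\right), \label{Eh}
\end{equation}
and they imply $\dot E=-3Hh$.

The metric of [10] is
\begin{equation}
b=b_0t^{1/2},\qquad a=a_0\sinh z,\qquad z=2\sqrt{kt}/b_0 . \label{old}
\end{equation}
It solves (\ref{shear}), but it does not satisfy the further assumptions $\Lambda=\alpha H^2$ and $\Gamma=3\beta H$ made there. These would give $P=(\gamma_e-1)E-\gamma_e\alpha H^2$ with $\gamma_e=\gamma[1-(1+\omega)\beta]$. This relation is a polynomial in $\coth z$ with coefficients rational in $z$, so it must hold power by power. That forces $\gamma_e\alpha=0$, then $\gamma_e=1$, and then $P=0$, whereas in fact $P=1/(4t^2)-k/(b_0^2t)$. We therefore drop these two assumptions and let the field equations determine $\Lambda$ and $\Gamma$.

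By a {\it history} we mean a smooth function $\ell>0$ on $0<t<\infty$ with $\dot\ell>0$, of one of two kinds. A {\it regular history} extends smoothly to $t=0$ with $\ell(0)>0$. Every ever expanding model has one, if time is counted from a regular instant. A {\it radiation history} is a smooth function of $\sqrt t$ with a simple zero at $t=0$. For it we require an isotropic beginning, meaning that $a/b$ has a finite positive limit as $t\to0$.

Fix a history. By rescaling $\chi$ and $d\Omega_k^2$ we can write
$$
a=\ell e^{u},\qquad b=\ell e^{-u/2},\qquad u(0)=0,
$$
after which the size of $k$ is a physical parameter. Let a prime denote $d/d\tau=\ell^3d/dt$. Since $S=3\dot u/2$, equation (\ref{shear}) is
\begin{equation}
u''=Fe^u,\qquad F=\tfrac23k\ell^4 . \label{ode}
\end{equation}
Equations of this Emden-Fowler type are classical, and we use comparison and energy arguments of the Keller-Osserman kind [11]. The special feature here is that expansion makes $F$ increase when $k>0$. In particular,
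\begin{equation}
(u'^2-2Fe^u)'=-2F'e^u\le0\qquad(k>0). \label{energy}
\end{equation}

The integral form of (\ref{ode}) is
\begin{equation}
u(t)=c\int_0^t\frac{dt_1}{\ell(t_1)^3}+\iint\limits_{0<t_1<t_2<t}G(t_1,t_2)\,e^{u(t_1)}dt_1dt_2,\qquad
G=\frac{2k}{3}\frac{\ell(t_1)}{\ell(t_2)^3}. \label{volt}
\end{equation}
The constant $c=u'(0)$ measures the initial shear. For a radiation history the first integral diverges, so $c=0$ and that term is absent. We define
$$
I(t_0,T)=\iint\limits_{t_0<t_1<t_2<T}\frac{\ell(t_1)}{\ell(t_2)^3}\,dt_1dt_2,\qquad I=I(0,\infty),\qquad
J=\int_0^\infty\frac{t\,dt}{\ell^2},\qquad L=\int_0^t\ell\,dt .
$$
The two improper integrals are comparable:
\begin{equation}
I\le J\le 2I. \label{IJ}
\end{equation}
The first inequality follows from $I=\int L\ell^{-3}dt$ and $L\le t\ell$. The second is of Hardy type. With $y=L/(t\ell)$, it follows by integrating
$$
\frac{2L}{\ell^3}-\frac{t}{\ell^2}-\frac1{16}\frac{d}{dt}\frac{t^4}{L^2}=\frac{t^3}{L^2}\,\frac{(2y-1)(8y^3-1)}{8y}\ge0,
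$$
since $t^4/L^2$ is positive and tends to zero at $t=0$. Thus convergence of $I$ does not depend on the origin of time.

The kernel $G$ is integrable near $t=0$, so (\ref{volt}) has a unique local solution by contraction. The solution continues as long as $u$ is bounded above. It can end at a finite time only if $k>0$ and $u\to+\infty$. Then $b\to0$, and the Kretschmann scalar, which is at least $4(k+\dot b^2)^2/b^4$, diverges. We call a solution {\it eternal} if it exists for all $t>0$.

Gronwall's inequality gives two properties of (\ref{volt}).

{\it Comparison.} Let $k>0$. If a continuous function $U$ satisfies (\ref{volt}) with $\le$ in place of equality, then $U\le u$ wherever both exist. In particular $u$ increases with $k$.

{\it Stability.} Suppose $G$ is integrable and $u$ is bounded, and put $M=e^{1+\sup u}$. If $G$ is replaced by $\tilde G$, the new solution obeys
$$
|\tilde u-u|\le M\|\tilde G-G\|_1\,e^{M\|G\|_1}
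$$
provided the right side is less than $1$. This holds on finite and infinite time intervals.

We now bound the anisotropy for $k>0$ and $c=0$. Let $Z(t)=\frac23kI(0,t)$, so that $Z''=F$ and $Z=Z'=0$ initially. Since $(Z'^2)'=2FZ'\le(2FZ)'$, we have $Z'^2\le2FZ$. On $0\le Z<\pi^2/4$ the function $\phi(Z)=-2\ln\cos\sqrt Z$ is convex and satisfies $\phi_Z+2Z\phi_{ZZ}=e^\phi$. Hence $U=\phi(Z)$ obeys
$$
U''=\phi_ZF+\phi_{ZZ}Z'^2\le Fe^U,
$$
and comparison gives $U\le u$. In the other direction, $w=e^{-u}$ satisfies
\begin{equation}
(w+Z)''=u'^2w\ge0, \label{w}
\end{equation}
so $w\ge1-Z$. Together these give
\begin{equation}
\sec^3\sqrt Z\;\le\;\frac ab\;\le\;(1-Z)^{-3/2}. \label{bounds}
\end{equation}
The upper bound applies while $Z<1$, and the solution exists at least that long. The lower bound shows that $Z<\pi^2/4$ throughout its life.

The lower bound also holds for $c\ge0$. We may therefore restart at any instant $t_0$ with $\dot u(t_0)\ge0$, replacing $k$ by $ke^{u(t_0)}$. If the solution is eternal, this gives
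\begin{equation}
k\,e^{u(t_0)}\,I(t_0,\infty)\le\frac{3\pi^2}{8}. \label{restart}
\end{equation}

Every eternal closed model with $E\ge0$ has such an instant. Suppose instead that $S<0$ for all $t\ge1$. Put $\mu=-bS>0$, $\vartheta=3bH>0$ and $d\eta=dt/b$. Equations (\ref{shear}) and (\ref{Eh}) give
$$
3\frac{d\mu}{d\eta}=\mu^2-3k-2\vartheta\mu,\qquad \vartheta^2\ge\mu^2-3k .
$$
Where $\mu^2\ge3k$ we have $\vartheta\mu\ge\mu^2-3k$, so
$$
3\frac{d\mu}{d\eta}\le-\vartheta\mu\le-\sqrt{3k(\mu^2-3k)} .
$$
Where $\mu^2<3k$ we have $3\,d\mu/d\eta<\mu^2-3k$. Thus $\mu$ decreases strictly. If the range of $\eta$ were infinite, $\mu$ would pass through $\sqrt{3k}$ and then reach zero, each after a finite interval. So the range is finite, and $du/d\eta=-2\mu/3$ shows that $u$ is bounded. But then $d(\ell^3S)/dt=k\ell e^u$ has a positive lower bound, and $S$ becomes positive. This is a contradiction.

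By (\ref{restart}) and (\ref{IJ}), such a model has $J<\infty$. Conversely, let $J<\infty$, $c=0$ and $0<kI\le3/2$. Then $Z\le1$, and (\ref{w}) shows that $w$ has a positive limit, so $u$ is eternal and bounded. Also (\ref{energy}) gives $S^2\le3k/b^2$, whence $E\ge3H^2$. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it A history $\ell$ is the mean scale factor of an eternal closed model with $E\ge0$ if and only if}
$$
\int^\infty\frac{t\,dt}{\ell(t)^2}<\infty .
$$

For example, $\ell\sim t(\ln t)^m$ is possible exactly when $m>1/2$, so perpetual acceleration is not sufficient. The condition on $E$ cannot be omitted. The metric $a=t^{-3/2}$, $b=t$, $k=5/4$ solves (\ref{shear}) with $\ell=t^{1/6}$ and $E<0$.

Next we fix $\ell$ and $c$ and vary $k$. If $k\ne0$ and $u$ is eternal and bounded, then at late times $\ell^3\dot u$ has a fixed sign and is comparable in size to $L$. Integration then gives $I<\infty$. From now on we assume $I<\infty$. Then
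$$
x(t)=\int_t^\infty\ell^{-3}dt
$$
is finite, $\tau$ has a finite upper end $\tau_\infty=\tau+x$, and the first term of (\ref{volt}) is bounded.

For $k\le0$ that term bounds $u$ above, so (\ref{volt}) shows that $u$ has a finite limit. For $k>0$ it bounds $u$ below, uniformly in $k$. An eternal solution then has $\dot u>0$ at late times, so it either converges or tends to $+\infty$.

By comparison, the positive values of $k$ with eternal solutions form an interval starting at $0$. So do the values with bounded eternal solutions. By stability the second interval is non-empty and open.

A solution fails to be eternal exactly when (\ref{restart}) is violated at some $t_0$ with $\dot u(t_0)>0$, since this always happens just before a blow-up. That is an open condition on $k$. For large $k$ it holds at $t_0=1$, unless the solution has already ended. The first interval is therefore $(0,k_*]$ with $k_*$ finite. Since the second is open, $u\to\infty$ at $k=k_*$.

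It remains to show that $k_*$ is the only value with an unbounded eternal solution. Consider any such solution. At late times $u''=Fe^u$ increases, so (\ref{energy}) gives $u'^2\le Cu''$ for some constant $C$. Integrating $(-1/u')'\ge1/C$ up to $\tau_\infty$ gives
\begin{equation}
0<xu'\le C. \label{xu}
\end{equation}
When $c=0$ this holds for all $t>0$ with $C=2$. From (\ref{ode}) and $x'=-1$ we also have $(xu'w)'=(1+xu')w'+xF$. Since $w$ decreases to zero, integration yields
\begin{equation}
\frac{2k}{3}\int_t^\infty x\ell\,dt=\int_0^{w(t)}(1+xu')\,dw-(xu'w)(t). \label{ident}
\end{equation}

Suppose that $0<k_1<k_2\le k_*$ and $u_1\to\infty$. The ratio
$$
R=\frac{u_2''}{u_1''}=\frac{w_1/k_1}{w_2/k_2}
$$
is at least $k_2/k_1$. Two integrations over a finite range of $\tau$ give $u_2\ge(k_2/k_1)u_1-{\rm const}$, so $R\to\infty$. Both $u_1'$ and $u_2'$ diverge at $\tau_\infty$, and l'H\^opital's rule gives $u_2'/u_1'\to\infty$. Applying (\ref{xu}) to $u_2$, we obtain $xu_1'\to0$.

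Now divide (\ref{ident}) by $k$. The left side is then the same for both solutions, so
$$
\frac{w_1}{k_1}\,[1+o(1)]\le(1+C)\frac{w_2}{k_2}.
$$
Thus $R$ is bounded, a contradiction. Hence $u$ is bounded for every $k<k_*$.

For $c=0$, the proof of Result 1 and (\ref{bounds}) give $3/2<k_*I\le3\pi^2/8$. Two sequences of radiation histories, each with exponential growth at late times, show that neither constant can be improved.

For the upper constant take $\ell_j^2=(1+e^{j(t-1)})\tanh jt$, with $j\ge1$. As $j\to\infty$, the ratio $\ell_j(t_1)/\ell_j(t_2)^3$ tends to $1$ for $t_2<1$ and to $0$ for $t_2>1$. It is dominated by $\min(1,e^{1-t_2})\coth t_2$, which is integrable on $0<t_1<t_2$. So the kernels converge in $L^1$ and $I\to1/2$. The limiting equation has the solution
$$
u=-2\ln\cos\left[\sqrt{k/3}\,\min(t,1)\right],
$$
which is bounded for $0<k<3\pi^2/4$. Stability then gives $k_*I\to3\pi^2/8$.

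For the lower constant take $\ell_j^2=(t+t^2)e^{t/j}$. Then $I\ge J/2\to\infty$, so $k_*\to0$. Since $\ell_j\ge t$, we have $xL\le t\int_t^\infty\ell_j^{-2}dt\le1$. Since $u$ increases, $u'\le\frac23k_*Le^u$ at $k=k_*$. Letting $t\to0$ in (\ref{ident}) and using (\ref{xu}) gives
$$
\tfrac23k_*I\le1+\int_0^1\min\left(2,\frac{2k_*}{3w}\right)dw\longrightarrow1 .
$$

\medskip\noindent
{\bf Result 2.} {\it If $J=\infty$, no eternal model with $k\ne0$ has a finite positive limit of $a/b$. If $J<\infty$, then for each initial shear $c$ there is a number $0<k_*<\infty$ such that:

(i) for $k<k_*$ the model is eternal and $a/b$ has a finite positive limit;

(ii) for $k=k_*$ it is eternal and $a/b\to\infty$;

(iii) for $k>k_*$ it reaches a curvature singularity in finite time.

\noindent For $c=0$, and so for every radiation history,
\begin{equation}
\frac32<k_*I\le\frac{3\pi^2}{8}. \label{sharp}
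\end{equation}
Both constants are optimal, even among histories running from radiation to exponential expansion.}
\medskip

We turn to the statefinder parameters of Sahni et al.\ [12]. In the form used in [10] they are
$$
q=-1-\frac{\dot H}{H^2},\qquad r=1+\frac{3\dot H}{H^2}+\frac{\ddot H}{H^3},\qquad s=\frac{r-1}{3(q-\frac12)} .
$$
Suppose that $J<\infty$ and that $q$ has a finite limit $q_\infty$. Then $q_\infty\le0$, since otherwise $\ell=O(t)$. In terms of $N=\ln\ell\to\infty$, the variables $\Sigma=S/H$ and $K=k/(bH)^2=ke^u/\dot\ell^2$ obey
\begin{equation}
\Sigma_N=(q-2)\Sigma+K,\qquad K_N=2\left(q+\tfrac13\Sigma\right)K. \label{plane}
\end{equation}
Because $d\ln\dot\ell/dN=-q$, the rate $\dot\ell$ changes by a bounded factor during one e-fold. That e-fold alone gives $I(t,\infty)\ge c_0/\dot\ell^2$ at late times, with $c_0>0$. Therefore
$$
|K|\le|k|e^uI(t,\infty)/c_0 .
$$
For $k<k_*$ this gives $K\to0$, and then $\Sigma\to0$ by (\ref{plane}).

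For $k=k_*$, inequality (\ref{restart}) shows that $K$ is bounded. Hence $\Sigma$, which is eventually positive, is bounded too. By a theorem of Markus [13], the limit set of a bounded solution of an asymptotically autonomous system is a non-empty compact union of complete orbits of the limiting system. Here the limiting system is (\ref{plane}) with $q=q_\infty$.

If $q_\infty=0$, all its orbits with $K>0$ and $\Sigma\ge0$ are unbounded. So $K\to0$, and again $\Sigma\to0$.

If $q_\infty<0$, then eventually $q<q_\infty/2$. In the square $0<\Sigma,K\le|q_\infty|$ we then have $K_N\le-|q_\infty|K/3$ and $\Sigma_N\le-2\Sigma+K$. An orbit entering this square stays there and decays exponentially, and $u_N=2\Sigma/3$ makes $u$ bounded. The critical orbit therefore avoids the square. Its limit set contains no point with $K=0$, because such points flow to the origin. For $K>0$ the limiting system is
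$$
(\ln K)_{NN}+(2-q_\infty)(\ln K)_N=\tfrac23K+2q_\infty(2-q_\infty).
$$
This is damped motion in a potential with one stationary point. A bounded complete orbit must tend to that point in both time directions. Its energy is then constant, so it is at rest.

\medskip\noindent
{\bf Result 3.} {\it Let $J<\infty$ and let $q$ have a finite limit $q_\infty$. For $k<k_*$, both $S/H$ and $k/(bH)^2$ tend to zero. For $k=k_*$,}
$$
\frac SH\to-3q_\infty,\qquad \frac{k}{b^2H^2}\to-3q_\infty(2-q_\infty).
$$

For $q_\infty=-1$ the critical values are $3$ and $9$. They are those of the Nariai space-time, the saddle found for constant $\Lambda$ in [6].

The metric (\ref{old}) is eternal, begins isotropically and has $a/b\to\infty$. It is therefore the critical member of its family. Although $q\to-1$, it has $S/H\to3$. Every smaller curvature gives an isotropizing model with exactly the same $q(t)$ and the same $r$-$s$ curve.

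The threshold is also explicit for $\ell^2=e^{2H_\infty t}-1$, which runs from radiation to a constant Hubble rate. Here $u=2H_\infty t$ solves (\ref{ode}) with $k=9H_\infty^2$, so this value is $k_*$. The substitution $\ell=\tan\theta$ gives $I=(\pi^2/8-1)/H_\infty^2$. Thus $k_*I\approx2.10$, in agreement with (\ref{sharp}).

Finally we construct sources obeying (\ref{adi}) and (\ref{vac}). Take a radiation history with $J<\infty$ and $\dot H<0$, and let $0<k\le k_*$. For $Y=k/b^2-S^2$, equation (\ref{shear}) gives
\begin{equation}
\dot Y=-2H_aY+4H_bS^2,\qquad \dot H_b+3HH_b=\dot H+3H^2-\frac{k}{3b^2}. \label{Y}
\end{equation}
Near $t=0$ the shear $S$ is bounded, so $Y$ and $H_b$ are positive. By (\ref{Y}), $Y$ stays positive as long as $H_b\ge0$.

Suppose that $H_b$ first vanishes at $t_0$. There $S=3H$, so $\delta=k/(3b^2)-3H^2$, evaluated at $t_0$, is positive. The right side of the second equation in (\ref{Y}) stays below $-\delta$ while $b\le b(t_0)$. Hence $H_b$ stays negative and satisfies $\dot H_b\le-\delta-3H(t_0)H_b$, which forces $b\to0$.

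On the other hand, $\dot H<0$ gives $\ell(t_2)/\ell(t_1)\le e^{H(t)(t_2-t_1)}$ for $t<t_1<t_2$. Therefore $\ell^2I(t,\infty)\ge1/(6H^2)$, and (\ref{restart}) gives $k/b^2\le9\pi^2H^2/4$. This contradicts $b\to0$. So $H_b$, $Y$ and $h=-2\dot H+2Y/3$ are always positive.

With $\Gamma$ and $\Pi$ expressed through $\rho$ by (\ref{adi}) and (\ref{vac}), the relation $h=\gamma\rho+\Pi$ becomes
\begin{equation}
(1+\omega)\rho_N+3\gamma\omega\rho=-3h. \label{rhoeq}
\end{equation}
It has the positive solution
\begin{equation}
\rho=\frac h\gamma\quad(\omega=-1),\qquad
\rho(N)=\frac{3}{1+\omega}\int_0^\infty e^{3\gamma\omega\xi/(1+\omega)}\,h(N+\xi)\,d\xi\quad(-1<\omega<0). \label{rho}
\end{equation}
The integral converges because $3h=-E_N$ and $E>0$. We set
\begin{equation}
\Lambda=E-\rho,\qquad n\propto\rho^{1/\gamma},\qquad \gamma\rho\Gamma=H(\rho_N+3\gamma\rho). \label{rest}
\end{equation}
Then (\ref{rhoeq}) gives $\Lambda_N=\omega(\rho_N+3\gamma\rho)$. So (\ref{adi}), (\ref{vac}) and all the field equations hold.

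To make $\Gamma$ positive we assume in addition that
\begin{equation}
r\le1+3\epsilon(1+q),\qquad kI\le\tfrac38(1+3\epsilon). \label{cond}
\end{equation}
The first condition says that $-\dot H\ell^{3\gamma}$ does not decrease. The second says that $Z_\infty=\frac23kI\le(1+3\epsilon)/4<1$.

Since $H$ decreases, $HL\le\ell$, and so $\ell^2\dot Z=2kL/(3\ell)$ does not decrease. It follows that $\dot Z(t_1)\ge\dot Z(t)e^{-2H(t)(t_1-t)}$ for $t_1>t$, and integration gives $\dot Z\le2H(Z_\infty-Z)$. Because $u$ increases, (\ref{volt}) and (\ref{bounds}) give
$$
\dot u\le\dot Ze^u\le2H\,\frac{Z_\infty-Z}{1-Z}\le2HZ_\infty .
$$
Thus $2H_a=2H+2\dot u\le3\gamma H$. By (\ref{Y}), $\ell^{3\gamma}Y$ has a positive derivative, and hence so does $\ell^{3\gamma}h$.

For $\omega=-1$ this is the statement $\Gamma>0$. For $\omega>-1$, inserting $h(N+\xi)>e^{-3\gamma\xi}h(N)$ in (\ref{rho}) gives $\gamma\rho>h$. By (\ref{rhoeq}), $(1+\omega)(\rho_N+3\gamma\rho)=3(\gamma\rho-h)$, so again $\Gamma>0$.

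Here $k<k_*$, so $b\to\infty$. As $S^2<k/b^2$, we get $E\to3H_\infty^2$, where $H_\infty=\lim H$. Now $E-3H_\infty^2=3\int_N^\infty h\,dN$ bounds both $h/\gamma$ and $(1+\omega)\rho$ from above. Hence $\rho\to0$, and $\Lambda$ decreases to $3H_\infty^2$.

\medskip\noindent
{\bf Result 4.} {\it Let $0<\epsilon<1$ and $-1\le\omega<0$, and take any radiation history with $J<\infty$ and $q>-1$. For every $0<k\le k_*$, equations (\ref{rho}) and (\ref{rest}) give an eternal closed solution of the adiabatic model with $\rho>0$, $E+P>0$ and both scale factors increasing. If (\ref{cond}) also holds, then at all times
$$
\Psi>0,\qquad \Pi\le0,\qquad \Lambda>0,\qquad \dot\Lambda<0 .
$$
In that case $\rho\to0$, $\Lambda\to3H_\infty^2$, and $a/b$ tends to a constant obeying (\ref{bounds}).}
\medskip

As an application take the exact concordance history
$$
H^2=H_0^2\left(\Omega_r\ell^{-4}+\Omega_m\ell^{-3}+\Omega_\Lambda\right)
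$$
with positive coefficients. If $f_r$ and $f_m$ are the fractions of $H^2$ due to the first two terms, then $1+q=2f_r+\frac32f_m$ and $r=1+2f_r$. So (\ref{cond}) holds for $\epsilon=1/3$ and $kI\le3/4$. Since $3h/4\le\rho\le E$, we have $\rho/(3H^2)\to1$ as $t\to0$, so the beginning is a true radiation era. At late times $\Lambda/(3H^2)\to1$, $S/H\to0$ and $\{r,s\}\to\{1,0\}$.

The allowed curvature is not small. Omitting $\Omega_r$ lowers $H$ at each $\ell$, so it increases $I$. The remaining integral is a Beta function:
$$
I\le\frac{2^{4/3}\,B(\frac23,\frac23)}{9H_0^2\,\Omega_m^{2/3}\Omega_\Lambda^{1/3}} .
$$
For $\Omega_m=0.3$ and $\Omega_\Lambda=0.7$, the construction thus covers $0<k/(3H_0^2)\le0.17$. For comparison, the microwave background limits this quantity to about $10^{-5}$ in the dust model [8].

Therefore one integral of the mean scale factor decides whether a closed KS universe can follow a given expansion for ever. For an isotropic beginning, the integral $I$ fixes the largest possible curvature to within the optimal factor $\pi^2/4$. The statefinders do not detect this threshold, so reaching the $\Lambda$CDM point does not establish isotropization. The threshold compares models with the same $H(t)$, and the production rate in Result 4 is determined by the history. Deriving that rate from microphysics is a separate problem.

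\bigskip
\noindent{\bf References:}\\
\\
$[1]$ A. G. Riess et al., {\it Astron. J.} {\bf 116} 1009 (1998); S. Perlmutter et al., {\it Astrophys. J.} {\bf 517} 565 (1999).\\
$[2]$ I. Prigogine, J. Geheniau, E. Gunzig and P. Nardone, {\it Gen. Rel. Grav.} {\bf 21} 767 (1989); M. O. Calv\~ao, J. A. S. Lima and I. Waga, {\it Phys. Lett. A} {\bf 162} 223 (1992).\\
$[3]$ E. L. D. Perico, J. A. S. Lima, S. Basilakos and J. Sol\`a, arXiv:1306.0591.\\
$[4]$ R. M. Wald, {\it Phys. Rev. D} {\bf 28} 2118 (1983).\\
$[5]$ C. B. Collins, {\it J. Math. Phys.} {\bf 18} 2116 (1977); G. A. Burnett, {\it Phys. Rev. D} {\bf 43} 1143 (1991).\\
$[6]$ E. Weber, {\it J. Math. Phys.} {\bf 25} 3279 (1984); M. Goliath and G. F. R. Ellis, gr-qc/9811068; A. Coley and M. Goliath, gr-qc/0004060. For more general fluids see J. M. Heinzle, N. R\"ohr and C. Uggla, gr-qc/0406072.\\
$[7]$ V. G. de Oliveira, G. de Oliveira-Neto and I. L. Shapiro, arXiv:2312.04723.\\
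$[8]$ Y. Awwad and T. Prokopec, arXiv:2211.16893; A. F. Smith, C. J. Copi and G. D. Starkman, arXiv:2409.03008.\\
$[9]$ J. J. Ferrando and S. Mengual, arXiv:2109.07136; S. Mengual and J. J. Ferrando, arXiv:2602.09682.\\
$[10]$ S. Bhanja, S. Chakraborty and U. Debnath, gr-qc/0511156.\\
$[11]$ J. B. Keller, {\it Comm. Pure Appl. Math.} {\bf 10} 503 (1957); R. Osserman, {\it Pacific J. Math.} {\bf 7} 1641 (1957). For related integral tests and maximal solutions see I. T. Kiguradze and T. A. Chanturia, {\it Asymptotic Properties of Solutions of Nonautonomous Ordinary Differential Equations}, Kluwer (1993), and K.-S. Cheng and W.-M. Ni, {\it Duke Math. J.} {\bf 62} 721 (1991).\\
$[12]$ V. Sahni, T. D. Saini, A. A. Starobinsky and U. Alam, {\it JETP Lett.} {\bf 77} 201 (2003).\\
$[13]$ L. Markus, in {\it Contributions to the Theory of Nonlinear Oscillations III}, Princeton (1956), p. 17.

\end{document}
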